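\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\affdim}{affine-dim}

\begin{document}

\title{A short proof of the rank bound for design matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvir, Saraf and Wigderson proved a lower bound on the rank of complex matrices whose rows have small supports and whose columns have large, nearly disjoint supports. We give a self-contained proof of a stronger form of their bound in about a page. The matrix is rescaled so that the non-zero entries of each row and each column have mean square one. The Cauchy--Schwarz inequality then shows that no vector in the kernel is concentrated on a single coordinate, and this forces the kernel to have small dimension. The proof quotes no scaling theorem and uses no limiting argument or eigenvalue estimate. The fractional Sylvester--Gallai theorem and Kelly's theorem follow in a few lines.
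\end{abstract}

\section{Introduction}

Suppose that the line through any two points of a finite set contains a third point of the set. Over the reals, the Sylvester--Gallai theorem says that the set is collinear. Over the complex numbers, Kelly's theorem \cite{Kel86} says that it is coplanar. Kelly's proof relied on algebraic geometry, and an elementary proof was given by Elkies, Pretorius and Swanepoel \cite{EPS06}.

Barak, Dvir, Wigderson and Yehudayoff \cite{BDWY11} approached such questions through the matrix of linear dependencies among the points, whose rank they bounded using only the positions of its non-zero entries. Dvir, Saraf and Wigderson \cite{DSW14} sharpened this rank bound enough to recover Kelly's theorem. The purpose of this note is to give a simpler proof of their bound.

\subsection{The rank bound}

Let $A=(a_{ij})$ be an $m\times n$ complex matrix. We denote the supports of its rows and columns, and their sizes, by
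\[
S_i=\{j : a_{ij}\neq0\},\quad s_i=|S_i|,\qquad
T_j=\{i : a_{ij}\neq0\},\quad k_j=|T_j|.
\]

\begin{define}[Design matrix]
The matrix $A$ is a \emph{$(q,k,t)$-design matrix} if $s_i\le q$ for all $i$, $k_j\ge k$ for all $j$, and $|T_j\cap T_l|\le t$ for all $j\neq l$.
\end{define}

We assume throughout that $q\ge2$ and $k,t\ge1$. (If $q=1$ or $t=0$, the columns have disjoint supports and the rank is $n$.) The main theorem of \cite{DSW14} is the following.

\begin{thm}[{\cite[Theorem 1.3]{DSW14}}]\label{thm:dsw}
Every $m\times n$ complex $(q,k,t)$-design matrix $A$ satisfies
\[
\rank(A)\ \ge\ \frac{n}{1+\frac{q(q-1)mt}{nk^2}}\ \ge\ n-\frac{mtq(q-1)}{k^2}.
\]
\end{thm}

We prove a stronger statement, in which each column contributes according to the size of its own support.

\begin{thm}\label{thm:main}
Let $A$ be an $m\times n$ complex matrix with $s_i\le q$ for all $i$ and $|T_j\cap T_l|\le t$ for all $j\ne l$. Then
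\[
\rank(A)\ \ge\ \sum_{j=1}^n\frac{k_j}{k_j+t(q-1)}.
\]
In particular, a $(q,k,t)$-design matrix satisfies
\begin{equation}\label{eq:uniform}
\rank(A)\ \ge\ \frac{n}{1+t(q-1)/k}.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:dsw} from Theorem~\ref{thm:main}]
Counting non-zero entries gives $nk\le mq$, so $t(q-1)/k\le q(q-1)mt/(nk^2)$. Thus \eqref{eq:uniform} implies the first inequality. The second holds because $1/(1+x)\ge1-x$ for $x\ge0$.
\end{proof}

A second rank bound in \cite[Theorem 1.5]{DSW14} does not involve $q$. It states that $\rank(A)\ge n-6mn^2t^3/k^4$ when $k\le nt$. Giving weights to the rows in our proof yields this bound too, with a better constant.

\begin{thm}\label{thm:noq}
Every $m\times n$ complex $(q,k,t)$-design matrix $A$ satisfies $\rank(A)\ge n-n^2t^2/k^2$. If $k\le nt$, then $\rank(A)\ge n-2mn^2t^3/k^4$.
\end{thm}

\paragraph{Related work:}
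The proof in \cite{DSW14} follows the plan of \cite{BDWY11}. It builds an auxiliary matrix by repeating rows, applies the approximate scaling theorem of Rothblum and Schneider \cite{RS89}, and transfers the scaling back to $A$. It then estimates the off-diagonal entries of the Gram matrix, bounds the rank by an inequality for the eigenvalues, and lets the scaling error tend to zero.

The bound \eqref{eq:uniform} is not new. It is the scalar case of a theorem of Dvir, Garg, Oliveira and Solymosi \cite{DGOS18} on block matrices. It was proved directly by Dadush, Eisenbrand, Pinchasi, Rothvoss and Singer \cite[Section 5]{DEPRS25}, whose argument is the simplest we know of and the closest to ours. They scale to prescribed row and column sums, taking account of the sizes of the rows and columns. They obtain the scaling from the Rothblum--Schneider criterion and finish with the standard rank inequality. For point configurations, Kroeker and Lund \cite{KL26} instead contract a suitable flat, put the remaining points in nearly isotropic position by Barthe's theorem, and estimate the Gram matrix of the points.

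We keep the idea of scaling, which is due in this setting to \cite{BDWY11}, and simplify both halves of the argument. First, the only scaling we need is exact, exists for every matrix, and has a proof of a few lines (Lemma~\ref{lem:balance}). That lemma is a special case of a theorem of Menon \cite{Men68} and Brualdi \cite{Bru68}, and proving such statements by minimizing a convex function is classical; see the survey \cite{Ide16}. Second, we replace the analysis of the Gram matrix by an inequality for one coordinate of one kernel vector (Lemma~\ref{lem:spread}). The passage from there to the dimension (Lemma~\ref{lem:dim}) is the familiar fact that the leverage scores of a subspace add up to its dimension. As far as we know, Lemma~\ref{lem:spread}, this way of proving the rank bound, and the column-by-column form of Theorem~\ref{thm:main} are new.

\subsection{Fractional Sylvester--Gallai configurations}

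Let $v_1,\dots,v_n\in\C^d$ be distinct points, and write $\affdim(v_1,\dots,v_n)$ for the dimension of their affine span. A line is \emph{special} if it contains three or more of the points. Let $p_j$ be the number of indices $l\ne j$ for which the line through $v_j$ and $v_l$ is special. For $0<\delta\le1$, the points form a \emph{$\delta$-SG configuration} if $p_j\ge\delta(n-1)$ for all $j$.

The main application in \cite[Theorem 1.9]{DSW14} is that such a configuration has affine dimension at most $12/\delta$, and at most $2$ when $\delta=1$. The constant $12$ was lowered to $4$ in \cite{DGOS18}; see also \cite{DEPRS25}. Theorem~\ref{thm:main} gives these results in the following form.

\begin{thm}\label{thm:sg}
Any distinct points $v_1,\dots,v_n\in\C^d$ satisfy
\[
1+\affdim(v_1,\dots,v_n)\ \le\ \sum_{j=1}^n\frac{4}{4+p_j}.
\]
In particular, a $\delta$-SG configuration has affine dimension less than $4/\delta-1$, and a $1$-SG configuration has affine dimension at most $2$.
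\end{thm}

\subsection{Organization}

Section~\ref{sec:prelim} constructs the scaling, and Section~\ref{sec:mainproof} completes the proof of Theorem~\ref{thm:main}. These two parts contain everything needed for Theorem~\ref{thm:dsw}. Theorem~\ref{thm:noq} is proved in Section~\ref{sec:noq} and Theorem~\ref{thm:sg} in Section~\ref{sec:sg}.

\section{Preliminaries -- Balanced matrices}\label{sec:prelim}

A \emph{scaling} of $A$ is obtained by multiplying its rows and columns by positive numbers. This changes neither the rank nor the supports. We write $\|x\|$ for the Euclidean norm of a vector $x$.

\begin{define}[Balanced matrix]
A matrix $B=(b_{ij})$ is \emph{balanced} if
\[
\sum_{j\in S_i}|b_{ij}|^2=s_i\quad\text{for every }i,
\qquad
\sum_{i\in T_j}|b_{ij}|^2=k_j\quad\text{for every }j.
\]
\end{define}

\begin{lem}\label{lem:balance}
Every complex matrix $A$ has a balanced scaling.
\end{lem}

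\begin{proof}
Let $E$ be the set of positions of the non-zero entries of $A$. For a scaling $b_{ij}=e^{\alpha_i/2}a_{ij}e^{\beta_j/2}$ and for $(i,j)\in E$, put
\[
z_{ij}=\ln|b_{ij}|^2=\ln|a_{ij}|^2+\alpha_i+\beta_j .
\]
As $\alpha\in\R^m$ and $\beta\in\R^n$ vary, the vector $z$ ranges over an affine subspace of $\R^E$, which is a closed set. The continuous function
\[
F(z)=\sum_{(i,j)\in E}\left(e^{z_{ij}}-z_{ij}\right)
\]
is at least $\sum|z_{ij}|$, so it attains a minimum on this subspace. At the minimum, its derivatives with respect to $\alpha_i$ and $\beta_j$ vanish. These derivatives are $\sum_{j\in S_i}(|b_{ij}|^2-1)$ and $\sum_{i\in T_j}(|b_{ij}|^2-1)$.
\end{proof}

\section{Proofs of the rank bounds}

After balancing, the argument has two steps.

\paragraph{Step 1 -- Kernel vectors are spread out:}
If a kernel vector is non-zero at $j$, each row through $j$ forces it to have some weight on the other coordinates of that row. Any one coordinate is counted at most $t$ times in this way.

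\paragraph{Step 2 -- Counting dimensions:}
A subspace in which all vectors are spread out has small dimension.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

\begin{lem}\label{lem:spread}
Let $B$ be a balanced matrix satisfying the hypotheses of Theorem~\ref{thm:main}. If $Bx=0$ and $x_j=1$, then
\[
\|x\|^2\ \ge\ 1+\frac{k_j}{t(q-1)}.
\]
\end{lem}

\begin{proof}
For $i\in T_j$, put $u_i=|b_{ij}|^2>0$ and $y_i=\sum_{l\in S_i\setminus\{j\}}|x_l|^2$. The $i$th equation of $Bx=0$ reads $b_{ij}=-\sum_{l\in S_i\setminus\{j\}}b_{il}x_l$. Since row $i$ has squared norm $s_i$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
u_i\ \le\ (s_i-u_i)\,y_i .
\end{equation}
Hence $u_i<s_i\le q$ and $y_i\ge u_i/(q-u_i)$. Each $l\neq j$ lies in at most $t$ of the sets $S_i$ with $i\in T_j$, so
\[
t\left(\|x\|^2-1\right)\ \ge\ \sum_{i\in T_j}y_i\ \ge\ \sum_{i\in T_j}\frac{u_i}{q-u_i}\ \ge\ \frac{k_j}{q-1}.
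\]
The last step holds because $u\mapsto u/(q-u)$ is convex on $[0,q)$ and the $k_j$ numbers $u_i$ add up to $k_j$.
\end{proof}

\begin{lem}\label{lem:dim}
Let $K\subseteq\C^n$ be a subspace and let $c_1,\dots,c_n>0$. Suppose that, for each $j$, every $x\in K$ with $x_j=1$ has $\|x\|^2\ge c_j$. Then $\dim K\le\sum_j1/c_j$.
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto $K$. Since $P=P^*P$, its $j$th column $Pe_j$ has squared norm $P_{jj}$. If $P_{jj}\neq0$, the vector $x=Pe_j/P_{jj}\in K$ has $x_j=1$ and $\|x\|^2=1/P_{jj}$. Thus $P_{jj}\le1/c_j$ for every $j$, and $\dim K=\tr P\le\sum_j1/c_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be a balanced scaling of $A$, given by Lemma~\ref{lem:balance}. By Lemmas~\ref{lem:spread} and~\ref{lem:dim},
\[
n-\rank(A)=\dim\ker B\ \le\ \sum_{j=1}^n\frac{t(q-1)}{k_j+t(q-1)},
\]
which is the required bound.
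\end{proof}

\paragraph{Cases of equality:}
Let $N=k+q-1$. Take the simplicial boundary matrix with rows indexed by the $q$-subsets of $\{1,\dots,N\}$ and columns indexed by the $(q-1)$-subsets. It is a $(q,k,1)$-design matrix with $n=\binom{N}{q-1}$, and its rank is well known to be $\binom{N-1}{q-1}=nk/(k+q-1)$. So \eqref{eq:uniform} is attained for all $q$ and $k$ when $t=1$. Repeating the rows shows that it is attained whenever $t$ divides $k$.

\subsection{Proof of Theorem~\ref{thm:noq}}\label{sec:noq}

We may assume $n\ge2$. Put $w_i=s_i/(s_i-1)^2$ if $s_i\ge2$, and $w_i=1$ otherwise. In the proof of Lemma~\ref{lem:balance}, replace $F$ by $\sum_{(i,j)\in E}w_i(e^{z_{ij}}-z_{ij})$. The weights are positive, so the minimum is still attained. It gives a scaling $B$ with
\begin{equation}\label{eq:weighted}
\sum_{j\in S_i}|b_{ij}|^2=s_i\quad\text{for every }i,
\qquad
\sum_{i\in T_j}w_i\left(|b_{ij}|^2-1\right)=0\quad\text{for every }j.
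\end{equation}

Let $Bx=0$ and $x_j=1$, and define $u_i$ and $y_i$ as in Lemma~\ref{lem:spread}. Inequality \eqref{eq:cs} used only the row norms, so it still holds. It shows that $u_i<s_i$ and $y_i>0$, and hence that $s_i\ge2$, for all $i\in T_j$. The convex function $u/(s_i-u)$ on $[0,s_i)$ lies above its tangent at $u=1$, whose slope is $w_i$. Therefore
\[
y_i\ \ge\ \frac{u_i}{s_i-u_i}\ \ge\ \frac1{s_i-1}+w_i(u_i-1).
\]
When we sum over $i\in T_j$, the terms $w_i(u_i-1)$ cancel by \eqref{eq:weighted}. Using Cauchy--Schwarz and $\sum_{i\in T_j}(s_i-1)=\sum_{l\ne j}|T_j\cap T_l|\le tn$, we obtain
\[
t\|x\|^2\ \ge\ \sum_{i\in T_j}\frac1{s_i-1}\ \ge\ \frac{k_j^2}{\sum_{i\in T_j}(s_i-1)}\ \ge\ \frac{k^2}{tn}.
\]
Lemma~\ref{lem:dim} now gives $\dim\ker B\le n^2t^2/k^2$, which is the first claim.

For the second claim it suffices to show that $k^2\le2mt$ when $k\le nt$. Let $M=\sum_is_i\ge nk$. Since $\sum_is_i^2=\sum_{j,l}|T_j\cap T_l|\le M+tn^2$, Cauchy--Schwarz gives $M^2\le m(M+tn^2)$. Hence
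\[
\frac1m\ \le\ \frac1M+\frac{tn^2}{M^2}\ \le\ \frac1{nk}+\frac t{k^2}\ \le\ \frac{2t}{k^2},
\]
as required. \qed

\section{Proof of Theorem~\ref{thm:sg}}\label{sec:sg}

We use the reduction to design matrices from \cite{BDWY11,DSW14}. Those papers select triples on each line by means of Latin squares. Here it is enough to take all the triples, with suitable multiplicities.

Let $V$ be the matrix with rows $(1,v_1),\dots,(1,v_n)$, so that $\rank(V)=1+\affdim(v_1,\dots,v_n)$. Three distinct collinear points satisfy $v_c=\lambda v_a+(1-\lambda)v_b$ for some $\lambda\notin\{0,1\}$. They therefore give a row vector with support exactly $\{a,b,c\}$ whose product with $V$ is zero.

Put $t=n!$. For each special line, containing $r$ of the points say, and for each three-element subset of these $r$ points, take $t/(r-2)$ copies of the corresponding row. The matrix $A$ formed by all these rows satisfies $AV=0$.

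Two points on a special line with $r$ points lie in $r-2$ collinear triples. So $|T_j\cap T_l|=t$ if the line through $v_j$ and $v_l$ is special, and $|T_j\cap T_l|=0$ otherwise. Each row has three non-zero entries, and so $2k_j=\sum_{l\ne j}|T_j\cap T_l|=tp_j$. Theorem~\ref{thm:main} with $q=3$ gives
\[
\rank(V)\ \le\ n-\rank(A)\ \le\ \sum_{j=1}^n\frac{2t}{2t+tp_j/2}\ =\ \sum_{j=1}^n\frac4{4+p_j}.
\]
For a $\delta$-SG configuration, the right-hand side is at most $4n/(4+\delta(n-1))$, which is less than $4/\delta$. When $\delta=1$ we get $\rank(V)\le3$, so the points lie in a plane. This is Kelly's theorem. \qed

\end{document}
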